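\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kk}{\mathbf{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Gamma factors, cuspidal twists and distinction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields. We show that a cuspidal representation of $\GL_n(E)$ is distinguished by $\GL_n(F)$ as soon as its gamma factor at $1/2$ is trivial against the distinguished \emph{cuspidal} representations. The same holds for discrete series, with discrete series as twists. Twists of rank at most $n$ suffice ($4n$ if $E/F$ is wildly ramified), and for large $p$ rank at most $n/2$ suffices.
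\end{abstract}

\maketitle

\section{Introduction}

This paper asks which twists are needed in order to recognize a distinguished representation from the central values of its gamma factors.

Throughout, $E/F$ is a quadratic extension of $p$-adic fields with Galois involution $\sigma$, and $\psi\neq1$ is a character of $E/F$. We say that a smooth complex representation $\pi$ of $\GL_n(E)$ has rank $n$, and that it is distinguished if $\Hom_{\GL_n(F)}(\pi,1)\ne0$.

Matringe and Offen \cite{MO} proved that the root number of a pair of distinguished representations is $1$, together with the following converse. An essentially square integrable $\delta$ of rank $n$ is distinguished if $\gamma(1/2,\delta,\tau,\psi)=1$ for all distinguished tempered $\tau$ of rank at most $n$, and $n-2$ is enough in most cases. This extended theorems of Hakim \cite{Ha}, Ok \cite{Ok} and Hakim--Offen \cite{HO}. Matringe \cite{Ma} later obtained the bound $n-1$ for all discrete series. He also raised the possibility of the bound $\lfloor n/2\rfloor$, which is that of the ordinary local converse theorem \cite{Ch,JL} and which Nien \cite{Ni} had obtained over finite fields. Luo \cite{Lu} gives a criterion for simple supercuspidal representations.

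In the ordinary converse theorem, multiplicativity allows one to twist by cuspidal representations only. There is no such reduction in the relative setting, since $\pi^\sigma\times\pi^\vee$ is distinguished whether or not $\pi$ is. These induced twists are exactly the ones that give conjugate self-duality in \cite{MO}, and the proofs in \cite{Ok,Ma} use the whole Plancherel decomposition of the symmetric space. Our first result is that they can be discarded. Write $\St_k(\rho)$ for the generalized Steinberg representation attached to a cuspidal $\rho$. Set $n^*=4n$ if $E/F$ is wildly ramified, and $n^*=n$ otherwise.

\begin{theorem}\label{main}
Let $\delta=\St_k(\rho)$ have rank $n$. Then $\delta$ is distinguished if and only if
\[
\gamma(1/2,\delta,\tau,\psi)=1
\]
for every distinguished square integrable $\tau$ of rank at most $n^*$. If $k$ is odd (for instance if $\delta$ is cuspidal), or if $E/F$ is unramified, it is enough to take $\tau$ cuspidal.
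\end{theorem}

There is no condition on $p$. The remaining twists form a countable set, with no continuous parameter. Example \ref{ex: St} shows that the last assertion fails for $k=4$ over every ramified extension. For large $p$ we also reach the bound $n/2$.

\begin{theorem}\label{half}
If $n\ge2$ and $p>9\,e(F/\Q_p)\,n^2$, then Theorem \ref{main} holds with $\lfloor n/2\rfloor$ in place of $n^*$.
\end{theorem}

For odd $n$ this bound cannot be lowered (Example \ref{ex: sharp}). We have not been able to remove the hypothesis on $p$ from Theorem \ref{half}. For small $p$, the gain over earlier work therefore lies in the class of twists and not in their rank. In both theorems the ``only if'' part is \cite[Theorem 3.7]{MO}.

The proofs use Langlands parameters. In Section \ref{sec: wild} we study the irreducible representations of wild inertia. They form an ultrametric space, and the maximal open sub-balls of a closed ball form an affine line over the residue field. The variation of a root number under tame twists is a polynomial on this line, and the theory of types provides twists of controlled rank at many of its points. In Section \ref{sec: real}, counting roots shows that the parameter of $\delta$ is conjugate self-dual on wild inertia. Section \ref{sec: main} treats tame inertia, by means of Katz's hypergeometric sums, and then Frobenius and the sign. Section \ref{sec: half} proves Theorem \ref{half}, using also the $p$-primary part of the root numbers.

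\section{Notation and preliminaries}

For a finite extension $L$ of $F$ we write $W_L$, $I_L$, $P_L$ for the Weil, inertia and wild inertia groups, $\kk_L$ for the residue field and $\varpi_L$ for a uniformizer. Put $I=I_E$ and $P=P_E$. For $r>0$ let $W^r\supseteq W^{r+}$ be the ramification subgroups of $W_E$ in the upper numbering. They are normal in $W_F$, and $W^r/W^{r+}$ is central in $P/W^{r+}$. Representations of these groups are smooth, semisimple and finite dimensional.

Let $v$ be a valuation on $\bar F$, with residue field $\bar\kk$, and let $U^1=\{x:v(x-1)>0\}$. We write $x\equiv y$ for equality in $\mathcal C=\bar F^\times/U^1$, a group without $p$-torsion. The quotient $\mathfrak l_a=\{v\ge a\}/\{v>a\}$ is a line over $\bar\kk$ whose non-zero elements lie in $\mathcal C$.

\subsection{Local factors}
For $L\supseteq E$ put $\psi_L=\psi\circ\tr_{L/E}$, and let $n(\psi_L)$ be the largest $j$ such that $\psi_L$ is trivial on $\mathfrak p_L^{-j}$. For a representation $V$ of $W_L$, with Artin exponent $a(V)$, put $\epsilon(V)=\epsilon(1/2,V,\psi_L)$. If $U$ is unramified then
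\begin{equation}\label{unr}
\epsilon(V\otimes U)=\epsilon(V)^{\dim U}\det U(\varpi_L)^{a(V)+n(\psi_L)\dim V}.
\end{equation}
We call $V$ totally wild if $V^{P_L}=0$. By \cite[Th\'eor\`eme 4.6]{DH} there is then a unique $c(V)\in L^\times/U^1_L\subset\mathcal C$ such that for every tame $U$
\begin{equation}\label{DH}
\epsilon(V\otimes U)=\epsilon(V)^{\dim U}\det U(c(V))^{-1}.
\end{equation}
For a character $\chi$, we have $\chi(1+x)=\psi_L(c(\chi)x)$ on the last unit group on which $\chi$ is non-trivial.

The local Langlands correspondence preserves the factors of pairs. If $\rho$ has parameter $\phi$, then $\St_k(\rho)$ has parameter $\phi\otimes S_k$. For a representation $X$ of $W_E$ we have
\begin{equation}\label{Sk}
\epsilon(X\otimes S_k)=\epsilon(X)^k\det(-\mathrm{Frob}\,|X^I)^{k-1},\qquad L(s,X\otimes S_k)=L(s+\tfrac{k-1}2,X).
\end{equation}
In particular $\gamma(1/2,X\otimes S_k,\psi)=\epsilon(X)^k$ if $X^I=0$.

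\subsection{Distinguished representations}
A finite extension $L_0/F$ is \emph{admissible} if it does not contain $E$. Dropping the index $0$ means taking the compositum $L=L_0E$. Then $\psi_L$ is trivial on $L_0$, and $n(\psi_L)$ is even if $L/L_0$ is ramified \cite[Lemma 4.2]{MO}.

We write $V^*$ for the conjugate dual, relative to $L/L_0$, of a representation $V$ of $W_L$. Conjugate self-dual representations of sign $+1$ (conjugate orthogonal) and $-1$ are defined in \cite[\S3]{GGP}. Signs multiply under tensor products. They are preserved by duals, and by restriction and induction between admissible fields. A character has sign $+1$ exactly when it is trivial on $L_0^\times$. We use two known results.
\begin{enumerate}
\item $\St_k(\rho)$ is distinguished if and only if $\phi$ is conjugate self-dual of sign $(-1)^{k-1}$ (\cite[Theorem 6.2]{GR}, \cite[Proposition 2.8]{MO}).
\item If $V$ is conjugate orthogonal then $\epsilon(V)=1$ \cite[Proposition 5.2]{GGP}.
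\end{enumerate}
Applying (2) to $1$ and to $\Ind 1$ shows that the Langlands constant of an extension of admissible fields is $1$. So $\epsilon(\Ind V)=\epsilon(V)$ for such an extension and every $V$.

From now on $\delta=\St_k(\rho)$ has rank $n$ and $\phi$ is the parameter of $\rho$. For $M\ge1$ consider the hypothesis
\begin{equation}\tag{$H_M$}
\gamma(1/2,\delta,\tau,\psi)=1\ \text{ for all distinguished cuspidal $\tau$ of rank at most $M$.}
\end{equation}
By \cite[Proposition 4.5]{MO} it implies that $(\det\phi)^k$ is trivial on $F^\times$. Hence $\phi$ has finite image.

\section{Representations of wild inertia}\label{sec: wild}

We let $W_F$ act on the representations of $P$ and of $W^r$ in the following twisted way: $w$ acts by conjugation if $w\in W_E$, and by conjugation followed by duality otherwise. All stabilizers refer to this action.

The first lemma expresses $c(V)$ through the refined Swan conductor. It is essentially known from \cite{DH,He} and the work of Kato and T.~Saito. We include a proof. Let $\Xi_r$ be the group of smooth characters of $W^r/W^{r+}$.

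\begin{lemma}\label{swan}
Whenever $\Xi_r\ne1$, there is a $W_F$-equivariant group isomorphism $\chi\mapsto c_\chi$ of $\Xi_r$ onto one of the lines $\mathfrak l_a$, such that for $T/E$ tame and $V$ a totally wild representation of $W_T$,
\[
c(V)=\prod_{r>0}\ \prod_{1\ne\chi\in\Xi_r}c_\chi^{\,\dim\Hom_{W^r}(\chi,V)}.
\]
If $V$ has finite image, $\epsilon(V)$ is a root of unity.
\end{lemma}
\begin{proof}
Finitely many elements of $\Xi_r$ extend simultaneously to $W_L$, for some finite $L/E$ with $W^r\subset W_L$. We have $W^r=W_L^j$ for some $j$. An extension $\tilde\chi$ of $\chi\neq1$ is non-trivial on $U^j_L$ and trivial on $U_L^{j+1}$. Put $c_\chi=c(\tilde\chi)$ and $c_1=0$.

Let $L'/L$ be Galois with $W^r\subset W_{L'}$. Then $j$ exceeds the breaks of $L'/L$. On the graded piece of the units that maps onto $U_L^j/U_L^{j+1}$, the norm is therefore $1+x\mapsto1+\tr x$ \cite[V, \S\S2--3]{Se}. So $c(\tilde\chi|_{W_{L'}})=c(\tilde\chi)$, and $c_\chi$ does not depend on the choices. The map is clearly additive and injective. It is surjective because we may replace $L$ by any unramified extension, and equivariant because $\psi^\sigma=\psi^{-1}$.

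For the formula we may take $V$ irreducible with finite image. By \eqref{DH}, $c$ turns induction into the norm, as long as the induced representation is totally wild. By Clifford theory we may thus assume that some $W^r$ acts on $V$ by a character $\chi\ne1$ in $\Xi_r$. Taking $\chi$-isotypic parts in Brauer's theorem gives $V=\sum n_i\Ind_{L_i}^T\chi_i$, where $W_{L_i}\supset W^r$ and $\chi_i$ extends $\chi$. Since $W_T$ fixes $c_\chi$, we get $c(V)=\prod N_{L_i/T}(c_\chi)^{n_i}=c_\chi^{\dim V}$. The last assertion follows from the same decomposition and the classical case of wild characters.
\end{proof}

Let $\widehat P$ be the set of irreducible representations of $P$. Their dimensions are powers of $p$ and their $W_F$-orbits are finite. We equip $\widehat P$ with Heiermann's ultrametric $\Delta$ (see \cite{BH17}): $\Delta(\xi,\xi')<r$ if and only if $\Hom_{W^r}(\xi,\xi')\ne0$, and $\Delta(\xi,\xi')\le r$ if and only if $\Hom_{W^{r+}}(\xi,\xi')\ne0$.

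A \emph{node} is a closed ball $b$ of radius $r>0$ that contains two points at distance $r$. Its \emph{directions} are the open balls of radius $r$ inside it. Let $\mathbb L_b$ be the set of directions and $W_b\subseteq W_F$ the stabilizer of $b$.

\begin{lemma}\label{line}
The set $\mathbb L_b$ is, $W_b$-equivariantly, an affine space under one of the lines $\mathfrak l_a$. There is $m_b\in p^{\Z}$ such that, for $\xi,\xi'$ in distinct directions $x,x'$,
\[
\prod_{1\neq\chi\in\Xi_r}c_\chi^{\,\dim\Hom_{W^r}(\chi,\,\xi\otimes\xi'^\vee)}=(x-x')^{m_b\dim\xi\dim\xi'}.
\]
\end{lemma}
\begin{proof}
By Clifford theory, the restriction $t_x$ of $\tr\xi/\dim\xi$ to $W^r$ depends only on $x$. The $t_x$ are mutually orthogonal, and $\langle t_x,t_x\rangle\in p^\Z$. Since $P$ fixes $\Xi_r$, the rule $t_{\chi x}=\chi t_x$ defines an action of $\Xi_r$ on $\mathbb L_b$. It is transitive, because $\Hom_{W^{r+}}(\xi',\xi)$ contains a character of $W^r/W^{r+}$. So $m_b=\langle t_x,t_x\rangle$ is independent of $x$.

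The multiplicity of $\chi$ in $\xi\otimes\xi'^\vee$ is $m_b\dim\xi\dim\xi'$ if $x=\chi x'$, and $0$ otherwise. In particular the stabilizer $Z\subset\Xi_r$ of a direction is finite. The polynomial $c\mapsto\prod_{\zeta\in Z}(c+c_\zeta)$ is additive and surjective, and its kernel is the image of $Z$. Hence $x-x'=\prod_{\chi x'=x}c_\chi$ defines the required affine structure.
\end{proof}

In a coordinate, $w\in W_b$ acts by $x\mapsto a\bar w(x)+a'$, where $\bar w$ is the induced automorphism of $\bar\kk$. The group $P$ acts trivially, and inertia acts through a finite quotient. The next lemma is our only use of the theory of types.

\begin{lemma}\label{types}
Let $T/E$ be finite and tame, and $D$ a power of $p$. Let $\xi\ne\xi'$ in $\widehat P$ be fixed by $W_T$ and of dimension at most $D$, and let $b$ be the smallest node containing both. Then every $W_T$-fixed direction of $b$ contains a $W_T$-fixed element of dimension at most $D$.
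\end{lemma}
\begin{proof}
The group $I_T$ fixes two points of $\mathbb L_b$, so it acts trivially. Hence $W_T$ has exactly $|\kk_T|$ fixed directions. It suffices to find $|\kk_T|$ elements of the required kind in distinct directions.

The Langlands correspondence induces a bijection between the $W_T$-fixed elements of $\widehat P$ and the totally wild endo-classes over $T$, taking dimension to degree \cite[6.1, 6.3]{BH14}. Endo-classes carry an ultrametric $\mathbb A$. If two of them are realized by simple characters on a hereditary order of period $D$, their distance is $l/D$, where $l$ is least such that the restrictions to the groups $H^{l+1}$ intertwine. By the Higher Ramification Theorem, the $\Delta$-distance from any given point is a strictly increasing function of the $\mathbb A$-distance from it \cite[\S\S5--6]{BH17}.

Let $\Theta,\Theta'$ correspond to $\xi,\xi'$. Both are realized on a minimal hereditary order $\mathfrak a$ in $M_D(T)$, so $\mathbb A(\Theta,\Theta')=l/D$ with $l\ge1$. We need $|\kk_T|$ totally wild endo-classes of degree at most $D$, within $l/D$ of $\Theta$ and at mutual distance $l/D$. A field normalizing $\mathfrak a$ is totally ramified of degree dividing $D$, so any simple character on $\mathfrak a$ has a totally wild class of degree at most $D$.

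We use the notation of \cite{BK}. Let $\theta\in\mathcal C(\mathfrak a,0,\beta)$ realize $\Theta$. Take a simple stratum $[\mathfrak a,\cdot,l,\gamma]$ equivalent to $[\mathfrak a,\cdot,l,\beta]$, with $\gamma=0$ if $\theta$ is trivial on $H^{l+1}$. Extend $\theta|_{H^{l+1}}$ to $\vartheta\in\mathcal C(\mathfrak a,l-1,\gamma)$. The order $\mathfrak b=\mathfrak a\cap B$ in the centralizer $B\simeq M_{D'}(T[\gamma])$ of $\gamma$ is minimal. Let $\Pi$ be a prime element of $\mathfrak b$ with $\Pi^{D'}\in T[\gamma]$, and choose $c\in\mathrm{rad}(\mathfrak a)^{-l}$ with tame corestriction $\Pi^{-l}$.

Let $a$ run over the Teichm\"uller representatives of $\kk_T$. The stratum $[\mathfrak b,l,l-1,a\Pi^{-l}]$ is simple or null. By \cite[(2.2.8), (3.3.18), (3.3.20), (3.2.5)]{BK}, the character $\vartheta\psi_{ac}$ of $H^l$ is therefore the restriction of a simple character $\theta_a$, and it agrees with $\theta$ on $H^{l+1}$. If $\vartheta\psi_{ac}$ and $\vartheta\psi_{a'c}$ intertwine, then the two derived strata intertwine in $B^\times$ \cite[Proposition 9.17]{SS}, so they have the same characteristic polynomial. That polynomial is a power of $X-\bar a^{D'/(l,D')}$. As $D'$ is a power of $p$, we get $a=a'$. The classes of the $\theta_a$ are as required.
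\end{proof}

\begin{lemma}\label{lang}
Let $x$ be a direction whose stabilizer $\Gamma\subseteq W_F$ satisfies $\Gamma\cap P_F=P$. If $x$ contains an element of dimension $D$, then it contains a $\Gamma$-fixed element of dimension at most $D$.
\end{lemma}
\begin{proof}
Choose a tame $T/E$ such that $W_T$ is a normal subgroup of $\Gamma$ and fixes the given element. A $W_T$-fixed element of $\widehat P$ extends to $W_T$ \cite[1.3]{BH14}. So the distances between those of dimension at most $D$ are slopes of representations of $W_T$ of dimension at most $D^2$, and they form a discrete set. Among such elements of $x$, choose one whose $\Gamma$-orbit has least diameter.

Suppose that this diameter is positive, and let $b\subseteq x$ be the smallest node containing the orbit. The group $\Gamma\cap I_F$ acts on $\mathbb L_b$ through a finite group of order prime to $p$. If this action is non-trivial it has a unique fixed point, which $\Gamma$ fixes. If it is trivial, a generator of $\Gamma/\Gamma\cap I_F$ acts by $y\mapsto ay^{q'}+a'$ with $q'>1$, and again there is a fixed point. By Lemma \ref{types}, this direction contains a $W_T$-fixed element of dimension at most $D$. Its orbit has smaller diameter, a contradiction.
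\end{proof}

Call an element of $\widehat P$, or a direction, \emph{real} if its stabilizer is not contained in $W_E$. The stabilizer of a real $\xi$ is $W_{T_0}$, with $T_0$ admissible and $T/E$ tame.

\begin{lemma}\label{ext}
A real $\xi$ extends to a conjugate self-dual representation $\tilde\xi$ of $W_T$. Unless $T/T_0$ is wildly ramified, we may take $\tilde\xi$ of sign $+1$.
\end{lemma}
\begin{proof}
The tame characters of $T^\times$ act simply transitively on the extensions. For any one of them $\tilde\xi^*\simeq\tilde\xi\chi$, with $\chi$ tame and $\chi^\sigma=\chi$. Then $\tilde\xi\lambda$ is conjugate self-dual if $\lambda\lambda^\sigma=\chi$.

If $T/T_0$ is wildly ramified, $\sigma$ fixes every tame character and each of them is the square of another. Otherwise $\chi=\chi_0\circ N_{T/T_0}$ with $\chi_0$ tame, and we take for $\lambda$ a tame extension of $\chi_0$. The two choices of $\chi_0$ give the two signs.
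\end{proof}

For a tame representation $U$ of $W_T$ put
\[
\tau_U=\Ind_T^E(\tilde\xi^\vee\otimes U).
\]
By Clifford theory it is irreducible if $U$ is.

\section{Conjugate self-duality on wild inertia}\label{sec: real}

By Lemma \ref{swan}, $c(V)$ depends only on $V|_P$, so we may write $c(\phi\otimes\xi^\vee)$.

\begin{lemma}\label{test}
Assume $(H_M)$. Let $\xi$ be real and not contained in $\phi|_P$. Suppose that $T/T_0$ is not wildly ramified and that $[T:E]\dim\xi\le M$. Then $c(\phi\otimes\xi^\vee)^k=c(\phi^*\otimes\xi^\vee)^k$.
\end{lemma}
\begin{proof}
Put $c=c(\phi\otimes\xi^\vee)$. For a tame character $\chi$ of $T^\times/T_0^\times$, the representation $\tau_\chi$ is irreducible and conjugate orthogonal. So $\epsilon(\phi|_{W_T}\otimes\tilde\xi^\vee\chi)^k=1$, and \eqref{DH} gives $\chi(c^k)=1$. Hence $c^k\in T_0^\times U^1$. An element of $W_{T_0}\smallsetminus W_T$ thus fixes $c^k$, and it takes $c$ to $c(\phi^*\otimes\xi^\vee)$.
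\end{proof}

\begin{proposition}\label{wild}
If $(H_{n^*})$ holds, the constituents of $\phi|_P$ are real.
\end{proposition}
\begin{proof}
Otherwise the constituents of $\phi|_P$ and of $\phi^*|_P$ form two different $W_E$-orbits. Let $D$ be their dimension. Choose one element in each orbit, at least possible distance $r$, and let $b$ be the node of radius $r$ containing both. Then $W_b\not\subset W_E$, and $\phi\simeq\phi^*$ on $W^{r+}$. By Lemma \ref{types}, with $T$ large, each direction of $b$ contains an element of dimension at most $D$.

Put $W'=W_b\cap W_E$ and $I'=W_b\cap I$. The directions that meet $\phi|_P$ and $\phi^*|_P$ form disjoint $W'$-orbits $S$ and $S^*$. They are interchanged by $W_b\smallsetminus W'$, so they contain no real direction. Let $h$ be the number of constituents of $\phi^{\oplus k}|_P$, with multiplicity, in one direction of $S$.

The group $I'$ acts on $\mathbb L_b$ through a cyclic group of order $e$ prime to $p$. Choose a coordinate $x$, vanishing at the fixed point if $e>1$. Then $y=x^e$ is a coordinate on $\mathbb L_b/I'$. Let $\bar S,\bar S^*$ be the images of $S,S^*$, and put $N=h|\bar S|$. We have
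\[
n=[W_E:W']\,eND.
\]

Let $x$ be a real direction whose stabilizer $\Gamma$ satisfies $\Gamma\cap P_F=P$. Lemma \ref{lang} gives a real $\xi\in x$ with
\begin{equation}\label{rank}
[T:E]\dim\xi\le [W_E:W']\,e\,|W'y|\,D=n\,|W'y|/N.
\end{equation}
Suppose that this is at most $n^*$. In Lemma \ref{swan}, the slopes greater than $r$ contribute equally to $c(\phi\otimes\xi^\vee)$ and $c(\phi^*\otimes\xi^\vee)$, and there are no smaller slopes. As $\mathcal C$ has no $p$-torsion, Lemmas \ref{line} and \ref{test} give
\[
\prod_{u\in\bar S}(y-u)^h=\prod_{u\in\bar S^*}(y-u)^h.
\]
The two sides are distinct monic polynomials of degree $N$. To reach a contradiction it remains to exhibit $N$ such points $y$.

Suppose first that $W_b\cap I_F=I'$. The condition on $\Gamma$ is then automatic. The group $W_b/I'$ is generated by an element $s\notin W_E$, acting by $y\mapsto ay^{q'}+a'$ with $q'\ge2$. Let $m$ be the largest odd integer at most $N$. The equation $s^my=y$ has $q'^m\ge m+1\ge N$ solutions. They are real and satisfy $|W'y|\le m\le N$.

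Otherwise $W_b/I'=\langle\varphi\rangle\times\langle\iota\rangle$, where $\varphi$ generates $W'/I'$ and acts by a map of degree $q'\ge p$, and $\iota$ comes from $I_F\smallsetminus I$. The affine involution $\iota$ is non-trivial, since it moves $\bar S$. For $m\ge1$ the equation $\varphi^my=\iota y$ has $q'^m$ solutions. They are real and satisfy $|W'y|\le2m$.

If $p$ is odd then $P_F=P$. Take $m=\lfloor N/2\rfloor$, so that $q'^m\ge2m+1\ge N$. When $N=1$, use the fixed point of $\iota$ instead.

If $p=2$ then $E/F$ is wildly ramified and $\iota$ is a translation. Hence $\Gamma\cap I_F\subseteq I$ for every direction. Take $m=N$, so that \eqref{rank} is at most $2n$.
\end{proof}

\section{The relative converse theorem with discrete twists}\label{sec: main}

Assume now that $\phi|_P$ contains a real $\xi$. Fix $\tilde\xi$ as in Lemma \ref{ext}, of sign $\varsigma$, with $\varsigma=1$ if possible. Then
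\[
\phi=\Ind_T^E(\tilde\xi\otimes\phi_0),\qquad \phi_0=\Ind_K^T\theta,
\]
where $K/T$ is unramified, of degree $f$ say, and $\theta$ is a regular tame character. Put
\[
d=[T:E]\dim\xi,\qquad N=fk=n/d,\qquad q=|\kk_{T_0}|.
\]
Write $\phi|_{W_T}\otimes\tilde\xi^\vee=\phi_0\oplus V$, with $V$ totally wild. Replacing $\phi_0$ by $1$ gives a conjugate orthogonal $V_1$ with $c(V)=c(V_1)^f$. Since $\epsilon(V_1\chi)=1$ for all tame characters $\chi$ of $T^\times/T_0^\times$, we have $c(V_1)\in T_0^\times U^1$. Therefore
\begin{equation}\label{red}
\epsilon(\phi\otimes\tau_U)=\epsilon(\phi_0\otimes U)\,\epsilon(V)^{\dim U}
\end{equation}
for all tame $U$ of sign $\varsigma$, of even dimension if $\varsigma=-1$. For these $U$, $\tau_U$ is conjugate orthogonal of dimension $d\dim U$. We also see that the integer
\[
A=1+n(\psi_T)-v_T(c(V_1))
\]
is odd if $T/T_0$ is ramified. In that case the unramified quadratic character $\omega_2$ of $T^\times$ has sign $+1$.

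We shall use the following families. Let $L/T$ be unramified, of odd degree $m$ if $T/T_0$ is unramified, and of degree $2m$ otherwise. There is an admissible $L_0\supseteq T_0$ with $L/L_0$ unramified and $|\kk_{L_0}|=q^m$. Let $X_m$ be the set of tame characters of $L^\times$ of sign $\varsigma$. Restriction to the units, $\chi\mapsto\bar\chi$, identifies $X_m$ with the dual of $\kk_L^\times/\kk_{L_0}^\times$, which has order $q^m+1$. Put $U_\chi=\Ind_L^T\chi$.

\begin{lemma}\label{katz}
Assume $(H_M)$, and that $\phi_0\not\simeq\phi_0^*$ on $I_T$. If $d[L:T]\le M$ then
\[
N-1\ \ge\ \begin{cases}q^{m/2}&\text{if $T/T_0$ is unramified,}\\[2pt] q^{m/2}\,\dfrac{q^m-1}{q^m+1}&\text{otherwise.}\end{cases}
\]
If $T/T_0$ is ramified, $p$ is odd and $d\le M$, then $N$ is even.
\end{lemma}
\begin{proof}
For conjugate self-dual $U$, the representation $\phi_0\otimes U$ has no inertia invariants. So $\epsilon(\phi\otimes\tau_{U_\chi})^k=1$ whenever $U_\chi$ is irreducible. The same holds for every $\chi\in X_m$ if $T/T_0$ is unramified, and in general if $\bar\chi^2\ne1$. Indeed, $U_\chi$ is then the tensor product of an irreducible $U_{\chi'}$, with $\chi'\in X_{m'}$, and the regular representation of an unramified extension of odd degree $m/m'$, and we apply \eqref{unr}. If $T/T_0$ is ramified and $p$ is odd, the identity also holds for $\chi=1$, by \eqref{unr} and the twists $\tau_1,\tau_{\omega_2}$. Comparing these last two twists gives $(-1)^{NA}=1$, which is the last assertion.

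By \eqref{red}, $\epsilon(\phi_0|_{W_L}\otimes\chi)^k$ is therefore constant on $X_m$, apart from at most one character in the ramified case. Up to a factor independent of $\chi$, it is the normalized Gauss sum
\[
G_\chi=q^{-mN}\sum_{x\in R^\times}\Theta(x)\,\bar\chi(N_{R/\kk_L}x)^{-1}\,\bar\psi(\tr_{R/\kk_L}x),\qquad |G_\chi|=1.
\]
Here $R=(\kk_K\otimes_{\kk_T}\kk_L)^k$, the character $\Theta$ is obtained from $\theta^{-1}$ through the norm, and $\bar\psi\ne1$ is trivial on $\kk_{L_0}$. The mean of $G_\chi$ over $X_m$ is
\[
q^{-mN}\sum_{N_{R/\kk_L}x\,\in\,\kk_{L_0}^\times}\Theta(x)\bar\psi(\tr_{R/\kk_L}x).
\]

This is a sum over a variety over $\kk_{L_0}$ that is geometrically the torus $x_1\cdots x_N=y_1\cdots y_N$. Geometrically the sheaf is $\mathcal L_\psi(\sum x_i-\sum y_i)\otimes\bigotimes\mathcal L_{\alpha_i}(x_i)\otimes\bigotimes\mathcal L_{\beta_i}^{-1}(y_i)$, where the $\alpha_i^{-1}$ and $\beta_i^{-1}$ are the inertial characters of $\phi_0^{\oplus k}$ and $(\phi_0^*)^{\oplus k}$. The two lists are disjoint. The compactly supported cohomology is thus the stalk at $1$ of an irreducible hypergeometric sheaf of type $(N,N)$. By \cite[Theorem 8.4.2]{Ka}, it lies in degree $2N-1$ and has dimension $N-1$. By Deligne's bound on weights, the mean has absolute value at most $(N-1)q^{-m/2}$. The lemma follows.
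\end{proof}

\begin{proposition}\label{tame}
If $(H_{n^*})$ holds, then $\phi_0\simeq\phi_0^*$ on $I_T$.
\end{proposition}
\begin{proof}
Suppose not, and apply Lemma \ref{katz}.
\begin{itemize}
\item If $T/T_0$ is wildly ramified, $m=2N$ gives $N-1\ge\frac35\,2^N$, which is false.
\item If $T/T_0$ is unramified, take for $m$ the largest odd integer at most $N$. Only $q=2$, $N=4$ survives.
\item Otherwise take $m=N/2$. Only $q=3$, $N\in\{2,4,6\}$ survives.
\end{itemize}

In the surviving cases, \eqref{red} and Lemma \ref{swan} show that $\epsilon(\phi_0\chi)$ is a root of unity for each tame character $\chi$ of $T^\times/T_0^\times$. Let $o$ be the order of $\theta\cdot(\chi\circ N_{K/T})$ on $\kk_K^\times$. By Stickelberger's theorem, the sum of the base $p$ digits of $|\kk_K^\times|/o$ is half that of $|\kk_K^\times|$. In both cases this means that it equals $f$.

Let $q=2$, so $\kk_T=\mathbb F_4$. Then $f\ne1$, and we may choose $\chi$ so that $3\mid o$. Then $(f,o)$ is $(2,15)$, $(4,51)$ or $(4,255)$. The digit sums are $1,2,1$, a contradiction.

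Let $q=3$, so $\kk_T=\mathbb F_3$, and take $\chi=1$. Then $f\in\{2,3,4,6\}$, and $o\nmid3^{f/2}+1$ if $f$ is even. Since $\theta$ is regular, $(3^f-1)/o$ is at most $1,2,5,14$ respectively. Its digit sum is less than $f$, again a contradiction.
\end{proof}

Twisting by the contragredient to detect the sign, as we do next, is an idea from \cite[\S3]{HO}.

\begin{proof}[Proof of Theorem \ref{main}]
Assume $(H_{n^*})$. By Propositions \ref{wild} and \ref{tame}, the stabilizer in $W_{T_0}$ of $\theta|_{I_T}$ is $W_{K_0}$ for an admissible $K_0$ with $K_0E=K$. Then $\theta$ is an unramified twist of a conjugate self-dual character. So $\phi=\phi_1\otimes\omega$, with $\phi_1$ conjugate self-dual and $\omega$ an unramified character of $E^\times$.

Let $t$ be the residue degree of $K/E$ and put $z=\omega(\varpi_E)^t$. The number $z$ determines $\phi$, and $z=\pm1$ gives a conjugate self-dual representation. These two representations have opposite signs if $K/K_0$ is unramified, and the same sign otherwise. In the latter case $\theta^2$ is unramified, so $f=1$ and $K/K_0=T/T_0$.

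If $\phi_0\otimes U$ has no inertia invariants, \eqref{unr} gives
\begin{equation}\label{zA}
\epsilon(\phi\otimes\tau_U)=\epsilon(\phi_1\otimes\tau_U)\,z^{A\dim U}.
\end{equation}
In the same way $\epsilon(\phi\otimes\phi_1^\vee)=z^{fA-1}$. The Frobenius eigenvalues on $(\phi\otimes\phi_1^\vee)^I$ are the $t$-th roots of $z$. So by \eqref{Sk},
\begin{equation}\label{mob}
\gamma(1/2,\phi\otimes\phi_1^\vee\otimes S_l,\psi)=(-1)^{l-1}z^{lfA}B_l(z),\qquad B_l(z)=\frac{1-u_lz}{z-u_l},
\end{equation}
where $u_l=|\kk_E|^{-tl/2}$. The M\"obius transformation $B_l$ fixes $1$ and $-1$.

\emph{Case 1: $K/K_0$ is unramified.} Take $\phi_1$ of sign $+1$. We claim that $z^{kfA}=1$. If $\varsigma=1$, apply \eqref{zA} to a character $U$ of sign $+1$: the trivial one if $f>1$, and any one with $\phi_0U$ ramified if $f=1$. If $\varsigma=-1$, then $E/F$ is wildly ramified and $f$ is even, and we use irreducible $U_\chi$ of dimensions $2f$ and $3f$.

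Now the cuspidal twist $\phi_1^\vee$ gives $B_k(z)=(-1)^{k-1}$. So $z=(-1)^{k-1}$, and $\delta$ is distinguished.

\emph{Case 2: $K/K_0$ is ramified and $\phi_1$ has sign $+1$.} We twist by both conjugate self-dual unramified twists of $\phi_1^\vee$. Then \eqref{mob}, with $l=k$, equals $1$ at $z$ and at $-z$. Since $A$ is odd, $B_k(z)=(-1)^kB_k(-z)$. As $B_k$ is injective, $k$ is odd, and the equation reduces to $z^2=1$. So $\delta$ is distinguished.

\emph{Case 3: $K/K_0$ is ramified and $\phi_1$ has sign $-1$.} If $p$ is odd then $\varsigma=1$ and $\phi_0$ is ramified. Since $\epsilon(\phi_1\otimes\tau_1)=\pm1$, the twists $\tau_1,\tau_{\omega_2}$ give $(z^A)^k=(-z^A)^k=1$.

If $p=2$ then $\varsigma=-1$ and we may take $\phi_1=\Ind\tilde\xi$. For irreducible $U_\chi$, \eqref{red} gives $\epsilon(\phi_1\otimes\tau_{U_\chi})=\epsilon(\chi)=(-1)^{1+n(\psi_L)}=-1$. Taking $m=1,2$ we get $(-z^{2A})^k=(-z^{4A})^k=1$.

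In both cases $k$ is even and $z^{2kA}=1$. Only cuspidal twists have been used so far, and Case 3 requires $E/F$ to be ramified. This proves the last assertion of the theorem.

Finally we twist by the distinguished representation with parameter $\phi_1^\vee\otimes S_2$, of rank $2n/k\le n$. By \eqref{mob} we get $B_{k+1}(z)B_{k-1}(z)=1$, that is, $(1-u_{k+1}u_{k-1})(1-z^2)=0$. So $\phi$ has sign $-1$, and $\delta$ is distinguished.
\end{proof}

\begin{example}\label{ex: St}
Let $E/F$ be ramified, $\eta$ a character of sign $-1$, and $\omega$ an unramified character of order $4$. Then $\delta=\St_4(\eta\omega)$ is not conjugate self-dual. If $\tau$ is irreducible of sign $+1$, then $\eta\tau$ has no inertia invariants and $\epsilon(\eta\tau)=\pm1$. Hence $\gamma(1/2,\delta,\tau,\psi)=\epsilon(\eta\omega\tau)^4=1$ for every distinguished cuspidal twist, of any rank.
\end{example}

\section{Twists of rank at most $n/2$}\label{sec: half}

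In this section $n\ge2$, $p>9\,e(F/\Q_p)n^2$, and $(H_{n/2})$ holds. The extensions $L/E$ below are tame with $e(L/E)\le n^2$, so $e(L/\Q_p)<p-1$. The Iwasawa logarithm therefore maps $L^\times$ onto $\mathfrak p_L$, and is an isometry on $U_L^1$.

There is a number $v_0$, independent of $L$, such that $\psi_L$ is trivial on $\{v>v_0\}$ but not on $\{v\ge v_0\}$. For admissible $L_0$, call $x\in L$ \emph{imaginary} if $\tr_{L/L_0}x=0$. There is an imaginary $x$ with $v(x)=v_0$ and $\psi_L(x)\ne1$. In particular, the valuations of non-zero imaginary elements form the set $v_0+v(L_0^\times)$.

For $\beta\in L$ define a character of $L^\times$ by $\theta_\beta(x)=\psi_L(\beta\log x)$. This is compatible with norms, and $\theta_\beta$ has sign $+1$ if $\beta\in L_0$. The restriction $[\beta]$ of $\theta_\beta$ to $P$ is additive and $W_F$-equivariant in $\beta$. It is trivial exactly when $v(\beta)\ge v_0$. By averaging conjugates, $[\beta]$ has a representative in the fixed field of its stabilizer. If $v(c)<v_0$ and $\lambda$ is tame, substituting $x=c\exp y$ in the Gauss sum gives the classical formula
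\begin{equation}\label{gauss}
\epsilon(\theta_c\lambda)=\zeta\,\lambda(c)^{-1}\psi_L(\Lambda(c)),\qquad \Lambda(c)=c-c\log c,\quad\zeta^4=1.
\end{equation}

Since $p>n$, $\phi$ is induced from a character $\theta_\beta\lambda$ with $\lambda$ tame. Evaluating $(\det\phi)^k$ at $p$ shows that $\lambda$ has finite order prime to $p$.

\begin{proposition}\label{wildhalf}
The character $[\beta]$ is real.
\end{proposition}
\begin{proof}
Suppose not. Let $\Phi=\prod_{i=1}^n(X-\beta_i)$ be the power of degree $n$ of the minimal polynomial of $\beta$ over $E$, and write $\Phi^\sigma=\prod(X-\beta_i^*)$. Then $v(\beta_i-\beta_j^*)<v_0$ for all $i,j$. Put
\[
u=\Phi/\Phi^\sigma-1,\qquad H(X)=\sum_i\Lambda(\beta_i-X)-\sum_i\Lambda(\beta^*_i-X),
\]
so that $H'=\log(1+u)$. A \emph{test point} is an element $\alpha$ of an admissible field $L_0$ with $[L_0:F]\le n/2$. Since $[\alpha]$ is real, $v(\alpha-\beta_i)<v_0$.

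\emph{Step 1.} Every test point $\alpha\in L_0$ satisfies
\begin{equation}\label{two}
v(u(\alpha))>0,\qquad \psi_L(H(\alpha))=1.
\end{equation}
The first relation is Lemma \ref{test}. For the second, note that $\epsilon(\phi|_{W_L}\theta_\alpha^{-1})^k=\pm1$. This is the hypothesis if $W_{L_0}$ is the stabilizer of $[\alpha]$, and the general case follows by induction of representations and \eqref{DH}. Taking $p$-primary parts with the help of \eqref{gauss}, we get $\psi_L(\sum\Lambda(\beta_i-\alpha))=1$. The square of this number is $\psi_L(H(\alpha))$.

\emph{Step 2.} Choose a test point $\gamma$ with $s_0=v(\beta-\gamma)$ maximal. Let $b$ be the disc $v(X-\beta)\ge s_0$ and $W_{J_0}$ its stabilizer. By averaging we may assume that $F(\gamma)=J_0$. Normalize $v$ by $v(J_0^\times)=\Z$ and put $Y=X-\gamma$. Write $v_s$ for the Gauss valuation with $v_s(Y)=s$.

The conjugates of $b$ are disjoint discs centred at the conjugates $\gamma_\iota$ of $\gamma$, and $W_E$ permutes them transitively. Each contains $N=n/[J_0:F]\ge2$ roots of $\Phi$ and $N$ roots of $\Phi^\sigma$. Let $g\in J[Y]$ be the monic factor of $\Phi$ with roots in $b$. Its roots in the variable $Y$ all have valuation $s_0$. Put $\mu=v_{s_0}(g-g^\sigma)-Ns_0\ge0$.

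Since $\deg(g-g^\sigma)<N$, we have $v(g/g^\sigma-1)>\mu$ outside $b$. The same holds for the conjugate discs. Thus on $b$,
\begin{equation}\label{near}
1+u=(g/g^\sigma)(1+u_1),\qquad v(u_1)>\mu,
\end{equation}
and $v_{s_0}(u)=\mu$. By \eqref{two} at $\gamma$, $g(0)\equiv g^\sigma(0)$. So $Ns_0=v(g(0)+g^\sigma(0))$ is an integer.

We claim that
\[
\kappa:=\mu+s_0-v_0<0.
\]
This is clear if $\mu=0$. If $\mu>0$, the open disc $v(X-\beta)>s_0$ contains equally many roots of $\Phi$ and of $\Phi^\sigma$. The fixed field of its stabilizer is then admissible. This field meets the disc, in the mean of those roots, so its degree exceeds $n/2$ by the choice of $\gamma$. The disc therefore contains just one root of $\Phi$ and one root $\beta^*$ of $\Phi^\sigma$, counted with multiplicity. Evaluating $g-g^\sigma$ at $X=\beta$ gives $\mu+s_0\le v(\beta-\beta^*)<v_0$.

\emph{Step 3.} If a rational number $s$ has denominator $j\le N/2$, then
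\begin{equation}\label{lin}
v_s(u)\ge\max(v_0-s,\,1/j).
\end{equation}
Take $L_0=J_0(Y_0)$ with $Y_0^j\in J_0$ and $v(Y_0)=s$. After multiplying $Y_0^j$ by a non-square unit if necessary, $L_0$ is admissible, and all its elements are test points. Choose $\alpha=\gamma+xY_0$, with $x$ a unit of $L_0$, such that $u$ has no zero or pole in the disc $v(X-\alpha)>s$. This excludes at most $2n$ residues of $x$. On that disc $u$ has constant valuation $w=v_s(u)$, and $w\ge1/j$ by \eqref{two}. So $H'$ also has constant valuation $w$ there.

Suppose that $w<v_0-s$. Since $H'(\alpha)$ is imaginary, there is $t\in L_0$ with $v(t)=v_0-w\ge s+1/j$ and $\psi_L(tH'(\alpha))\ne1$. For $i\ge1$, the term of degree $i+1$ in the Taylor series of $H(\alpha+t)$ has valuation at least $v_0+i/j-v(i+1)>v_0$. Hence $\psi_L(H(\alpha+t))\ne\psi_L(H(\alpha))$, contrary to \eqref{two}. This proves \eqref{lin}.

\emph{Step 4.} By Steps 2 and 3, the denominator of $s_0$ is exactly $N$. Choose $s_1$ with denominator $j\le N/2$ and $|s_1-s_0|=\varepsilon:=1/(Nj)$. Since $J_0/F$ is tame, the numbers $v(\gamma_\iota-\gamma)$, for $\gamma_\iota\ne\gamma$, are integers. They are less than $s_0$, hence at most $s_1$. So $\Phi\Phi^\sigma$ has no root in the open annulus between $s_0$ and $s_1$.

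On this annulus $YH'$ is a Laurent series with imaginary coefficients in $J$. Use upper signs if $s_1>s_0$ and lower signs otherwise. For $\nu\ge0$, let $b_\nu$ be the coefficient of $Y^{\pm\nu}$ and put
\[
\kappa_\nu=v(b_\nu)\pm\nu s_1-v_0\in\tfrac1j\Z\cup\{\infty\}.
\]
Then
\begin{equation}\label{coef}
\kappa_\nu\ge\kappa+\nu\varepsilon-v(\nu\mp1),
\end{equation}
with equality for some $\nu=\nu_0\le N$. The last term is omitted when $\nu\mp1=0$.

For the upper sign, \eqref{coef} follows by expanding $H''=u'/(1+u)$ in powers of $Y$. By \eqref{near}, the first term of $u$ with $v_{s_0}=\mu$ has degree less than $N$. For the lower sign, the other discs contribute only positive powers of $Y$, and we expand the logarithmic derivative of $g/g^\sigma$ in powers of $1/Y$ in the same way.

Let $s$ tend to $s_1$ within the annulus. Then \eqref{lin} for $s_1$ shows that all $\kappa_\nu\ge0$. But $\kappa_{\nu_0}<N\varepsilon=1/j$. So $\kappa_{\nu_0}=0$, and $\nu_0\ge1$ because $\kappa<0$.

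For $\nu>\nu_0$, \eqref{coef} now gives $\kappa_\nu>v(\nu)$. This is clear if $\nu<p-1$. Otherwise, since $v(p)\le e(F/\Q_p)n/N$, we have
\[
(\nu-\nu_0)\varepsilon\ge(\nu+1)/N^2>(\nu+1)v(p)/p\ge v(\nu(\nu\mp1)).
\]

Take $L_0$ and $Y_0$ as in Step 3, for $s=s_1$. Let $\alpha=\gamma+xY_0$, where $x$ is a unit of $L_0$ with $xY_0\not\equiv\gamma_\iota-\gamma$ for all $\gamma_\iota\neq\gamma$. Expanding $\Lambda$, we find for the upper and lower sign respectively
\[
H(\alpha)=H(\gamma)+\sum_{\nu\ge1}\frac{b_\nu}\nu(xY_0)^\nu,\qquad
H(\alpha)=\sum_\iota\Big(b_0^\iota\log(\alpha-\gamma_\iota)-\sum_{\nu\ge1}\frac{b_\nu^\iota}{\nu(\alpha-\gamma_\iota)^{\nu}}\Big),
\]
where $b_\nu^\iota$ is the conjugate of $b_\nu$ over $E$ corresponding to $\gamma_\iota$. The following terms have valuation greater than $v_0$: the logarithmic ones, those with $\nu>\nu_0$, and those with $v(\gamma_\iota-\gamma)<s_1$.

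Up to a constant, $\psi_L(H(\alpha))$ therefore equals $\bar\psi(R(\bar x))$. Here $\bar\psi$ is a non-trivial character of $\kk_{L_0}$, and $R$ is a rational function of degree at most $n$, with a pole of order $\nu_0$ at $\infty$ or at $0$. It takes values in $\kk_{L_0}$ at more than $2n$ points of that field, so it is defined over it. By \eqref{two}, $\bar\psi(R(\bar x))$ is constant outside at most $n$ points. Since $n<p$, Weil's bound gives
\[
|\kk_{L_0}|-2n\le2n\,|\kk_{L_0}|^{1/2}.
\]
This is impossible for $p>9n^2$.
\end{proof}

We are now in the setting of Section \ref{sec: main}, and we return to its notation. We may take $T_0=F(\beta)$ and $\tilde\xi=\theta_\beta$.

\begin{lemma}\label{det}
The character $(\det\phi_0)^k$ is trivial on $T_0^\times$.
\end{lemma}
\begin{proof}
Let $\mathcal K\subseteq T_0^\times/U^1_{T_0}$ be its kernel. Let $\alpha$ be a test point such that $[\alpha]$ is not conjugate to $[\beta]$, and let $\Phi_\alpha$ be its minimal polynomial over $F$. Then $\Phi_\alpha(\beta)\in\mathcal K$. Indeed, by averaging we may assume that $W_{F(\alpha)}$ is the stabilizer of $[\alpha]$. Then $\tau=\Ind\theta_\alpha^{-1}$ is irreducible of sign $+1$, and \eqref{DH} gives $\epsilon(\phi\otimes\tau)=\det\phi_0(\Phi_\alpha(\beta))^{-1}$. Taking $\alpha\in F$ with $v(\alpha)\ll0$ shows that $F^\times\subseteq\mathcal K$.

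As $s$ increases to $v_0$, the fields of definition of the discs $v(X-\beta)\ge s$ increase from $F$ to $T_0$. Suppose that the closed disc has field $J_0$, that the open disc $v(X-\beta)>s$ has field $J_0'\ne J_0$, and that $J_0^\times\subseteq\mathcal K$. It suffices to show that $J_0'^\times\subseteq\mathcal K$.

Let $\gamma\in J_0$ be the mean of the conjugates of $\beta$ over $J_0$, and put $y=\beta-\gamma$. Then $v(y)=s$. Let $j$ be the order of $s$ modulo $v(J_0^\times)$. Choose $a\in J_0$ with $v(a)=js$ and $J_0(a^{1/j})$ admissible, and let $\bar y$ be the residue of $y^j/a$. Then $J_0'/J_0$ has ramification index $j$ and residue field $\kk_{J_0}(\bar y)$.

The test point $\gamma$ gives $\Phi_\gamma(\beta)\equiv y\,\Phi_\gamma'(\gamma)$, so $y\in\mathcal K$. This finishes the proof if $\bar y\in\kk_{J_0}$. Otherwise, for each unit $t$ of $J_0$, the element $\alpha=\gamma+(t^2a)^{1/j}$ is a test point, and $\Phi_\alpha(\beta)\equiv(y^j-t^2a)\Phi'_\gamma(\gamma)^j$. So $\bar y-\bar t^2\in\mathcal K$ for $\bar t\neq0$. These elements generate $\kk_{J_0}(\bar y)^\times$. Indeed, for a non-trivial character $\chi$ of that group, \cite[Theorem 2]{Ka2} bounds the sum
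\[
\sum_{\bar t}\chi(\bar y-\bar t^2)=\sum_x\Big(1+\Big(\frac{x}{\kk_{J_0}}\Big)\Big)\chi(\bar y-x)
\]
by $2n|\kk_{J_0}|^{1/2}$, which is less than $|\kk_{J_0}|-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
If $N=1$, Lemma \ref{det} says that $\phi_0$ has sign $+1$, and we are done. Let $N\ge2$, so that the twists $\tau_U$ with $U$ a character are available.

Suppose that $\phi_0\not\simeq\phi_0^*$ on $I_T$. Since $q>9n^2$, Lemma \ref{katz} with $m=1$ shows that $T/T_0$ is ramified and $N=2$. By Lemma \ref{det}, on the units we have $\theta^2=1$ if $f=1$, and $\theta^{q+1}=1$ if $f=2$. In both cases $\phi_0\simeq\phi_0^*$ on $I_T$, a contradiction.

We can therefore follow the proof of Theorem \ref{main}. If $k\ge2$, all the twists used there have rank at most $n/2$, except the last one in Case 3 when $k=2$. In that case $z^{2A}=1$ with $A$ odd, and Lemma \ref{det} gives $z^4=1$. So $z^2=1$, as required.

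If $k=1$, then $f\ge2$ and we are in Case 1. Lemma \ref{det} gives $z^{e(T/T_0)}=1$, and the twist $\tau_1$ gives $z^A=1$. Since $A$ is odd when $T/T_0$ is ramified, $z=1$.
\end{proof}

The last example adapts the construction of \cite{ALST}.

\begin{example}\label{ex: sharp}
Let $n\ge3$ be odd and $p$ as above. Let $K_0=F(\varpi)$ with $\varpi^n=\varpi_F$, and let $\beta=\varpi^a$, where $a\ll0$ is congruent to $2$ modulo $n$. Choose a character $\lambda$ of $K^\times$, independently of $a$, that is trivial on $F^\times\varpi^\Z U^2_{K_0}$ but not on $U^1_{K_0}$. Then $\phi=\Ind_K^E(\theta_\beta\lambda)$ is irreducible and not conjugate self-dual.

Let $\tau$ be irreducible and conjugate self-dual, of dimension $m<(n-1)/2$. Then $\tau^\vee|_P$ is the sum of the $[\alpha]$ over the roots $\alpha$ of a monic polynomial $Q\in F[X]$ of degree $m$. By \eqref{gauss} and $a\ll0$,
\[
\epsilon(\phi\otimes\tau)=\lambda(Q(\beta))^{-1}\epsilon(\Ind\theta_\beta\otimes\tau).
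\]
The $K_0$-valuations of the monomials of $Q(\beta)$ differ pairwise by at least $2$, so $\lambda(Q(\beta))=1$. Thus $\phi$ has the same central gamma values as the conjugate orthogonal $\Ind\theta_\beta$, namely $1$, against all distinguished discrete series of rank less than $(n-1)/2$.
\end{example}

\end{document}
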